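\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,mathptmx,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\im}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\OP}{\operatorname{OP}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\Lloc}{L_{1,\mathrm{loc}}}

\begin{document}
\title[Maximal domains of type $1,1$ operators]{The maximal domains of type $1,1$ operators
\\
Les domaines maximaux des op\'erateurs de type $1,1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
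\maketitle

{\small
{\bf Abstract.\/}
The distributions on which all pseudo-differential operators of type $1,1$ and
order $d$ are defined are characterised. So are those which all these operators
send into a given function lattice, or into a Besov or Triebel--Lizorkin space of
non-zero smoothness. For the target $L_p$, $1\le p<\infty$, the answer is
exactly $F^d_{p,1}$. For $L_\infty$ it is a strictly increasing union of Banach
spaces, of which $B^d_{\infty,1}$ is only the first. Every operator in the class is
factored through Ching's operator, and all pairs of Besov or Triebel--Lizorkin
spaces between which the class acts are listed.
}

{\small
{\bf R\'esum\'e.\/}
On caract\'erise les distributions sur lesquelles tous les op\'erateurs
pseudo-diff\'erentiels de type $1,1$ et d'ordre $d$ sont d\'efinis, ainsi que celles
qu'ils envoient tous dans un treillis de fonctions donn\'e, ou dans un espace de
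Besov ou de Triebel--Lizorkin de r\'egularit\'e non nulle. Pour $L_p$,
$1\le p<\infty$, on trouve exactement $F^d_{p,1}$; pour $L_\infty$, une r\'eunion
strictement croissante d'espaces de Banach, dont $B^d_{\infty,1}$ n'est que le
premier. Tout op\'erateur de la classe se factorise par celui de Ching, et on
donne la liste des couples d'espaces de Besov ou de Triebel--Lizorkin entre
lesquels la classe op\`ere.
}

\section{Introduction}

A smooth function $a(x,\eta)$ on $\Rn\times\Rn$ is in the Fr\'echet space $S^d_{1,1}$,
$d\in\R$, when the seminorms
\[
 |a|_M=\max_{|\alpha|+|\beta|\le M}\ \sup_{x,\eta}\,
 (1+|\eta|)^{-d+|\alpha|-|\beta|}|D^\alpha_\eta D^\beta_x a(x,\eta)|
\]
are finite. The operator
$a(x,D)u=\OP(a)u=(2\pi)^{-n}\int e^{\im x\cdot\eta}a(x,\eta)\hat u(\eta)\,d\eta$
preserves $\cS$, but it need not extend to $\cS'$. Ching \cite{Chi} found one of order
$0$ that is unbounded on $L_2$, whereas boundedness $H^{s+d}_p\to H^s_p$ for $s>0$,
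$1<p<\infty$, goes back to Stein and Meyer \cite{Mey}. For $p=2$, H\"ormander
\cite{Hor} removed the restriction on $s$ when
$\hat a(\xi,\eta)=\mathcal F_{x\to\xi}a(x,\eta)$ satisfies the twisted diagonal
condition: for some $C\ge1$,
\begin{equation}\label{tdc}
 \hat a(\xi,\eta)=0\quad\text{where}\quad C(1+|\xi+\eta|)\le|\eta|.
\end{equation}
In general, following Johnsen \cite{J08}, $u\in\cS'$ is said to be in the domain of
$a(x,D)$ if
\begin{equation}\label{vfm}
 a(x,D)u:=\lim_{m\to\infty}
 \OP\bigl(\psi(2^{-m}D_x)a(x,\eta)\,\psi(2^{-m}\eta)\bigr)u
\end{equation}
exists in $\cD'$, with the same value for all $\psi\in C_0^\infty$ that equal $1$ near
the origin.

At the borderline $s=0$, Johnsen \cite{J04,J05} proved that every $a\in S^d_{1,1}$ gives
bounded maps
\begin{equation}\label{old}
 F^d_{p,1}\to L_p\quad(1\le p<\infty),\qquad B^d_{\infty,1}\to L_\infty,
\end{equation}
and that the sum exponent $1$ cannot be raised. Park \cite{Park} added the map
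$F^d_{\infty,1}\to\bmo$. The optimality in \eqref{old} is relative to the Besov and
Triebel--Lizorkin scales. The aim here is to drop this reservation and to compute,
for a target space $Y$,
\[
 \Dom^d(Y)=\{\,u\in\cS'\mid a(x,D)u\text{ is defined and lies in $Y$ for every }
 a\in S^d_{1,1}\,\}.
\]

Fix a radial $\Psi\in C_0^\infty$ with $0\le\Psi\le1$, $\Psi=1$ for $|\xi|\le1$ and
$\Psi=0$ for $|\xi|\ge\frac32$. Put $\Psi_k=\Psi(2^{-k}\cdot)$, $\Phi_0=\Psi$,
$\Phi_k=\Psi_k-\Psi_{k-1}$ and $u_k=\Phi_k(D)u$. For any sequence of functions $(f_k)$
and $N\ge0$, write
$f^*_{k,N}(x)=\sup_y|f_k(y)|(1+2^k|x-y|)^{-N}$, and set
\[
 G_Nu=\sum_{k\ge0}2^{kd}u^*_{k,N},\qquad
 \Lambda^d=\Bigl\{\,u\in\cS'\Bigm|\sum_{k\ge0}2^{kd}|u_k|\in\Lloc\,\Bigr\}.
\]
(So $\Lambda^d$ consists of the temperate distributions that are locally in $B^d_{1,1}$.)
By a \emph{lattice} is meant a quasi-Banach space $X$ of measurable functions on $\Rn$
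in which $|f|\le|g|$ a.e.\ and $g\in X$ imply $f\in X$ and $\|f\|_X\le\|g\|_X$.

\begin{theorem}\label{main}
Let $d\in\R$.
\begin{itemize}
\item[(i)] $\Dom^d(\cD')=\Lambda^d$, and every $a(x,D)$ of order $d$ maps this space
into $\Lloc$.
\item[(ii)] For every lattice $X$,\quad
$\Dom^d(X)=\{\,u\in\Lambda^d\mid G_Nu\in X\text{ for some }N\,\}$.
\item[(iii)] $\Dom^d(L_p)=F^d_{p,1}$ for $1\le p<\infty$, and
$\Dom^d(L_p)=F^d_{p,1}\cap\Lambda^d$ for $0<p<1$.
\item[(iv)] $\Dom^d(L_\infty)$ is the union of the Banach spaces
$Z_N=\{\,u\in\cS'\mid G_Nu\in L_\infty\,\}$, $N\ge0$. These increase strictly with $N$,
and $Z_0=B^d_{\infty,1}$. Among the quasi-Banach spaces that are continuously embedded
in $\cS'$ and contained in $\Dom^d(L_\infty)$, there is no largest one.
\end{itemize}
\end{theorem}

Thus the first domain in \eqref{old} cannot be enlarged by a single distribution,
while the second is not maximal. In (ii) neither translation invariance nor a maximal
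inequality is required of $X$; it may for instance be $L_p$ with an arbitrary weight.

The Besov and Triebel--Lizorkin spaces can be taken as targets too. Let $\cQ_j$ be the
set of dyadic cubes of side $2^{-j}$. Write $A^s_{p,q}$ for $B^s_{p,q}$ or $F^s_{p,q}$,
with $s\in\R$ and $0<p,q\le\infty$. For $Y=A^s_{p,q}$, let $\|(f_j)\|_Y$ be the quasi-norm
of $(2^{js}f_j)_{j\ge0}$ in $\ell_q(L_p)$ if $A=B$, and in $L_p(\ell_q)$ if $A=F$,
$p<\infty$. For $Y=F^s_{\infty,q}$, $q<\infty$, let
\[
 \|(f_j)\|_Y=\sup_{\mu\ge0,\ P\in\cQ_\mu}
 \Bigl(\frac1{|P|}\int_P\sum_{j\ge\mu}2^{jsq}|f_j|^q\,dx\Bigr)^{1/q}.
\]
In each case $\|u\|_Y=\|(u_j)\|_Y$. As usual $F^s_{\infty,\infty}=B^s_{\infty,\infty}$ and
$F^0_{\infty,2}=\bmo$; cf.\ \cite{FJ,T83,T20}. The maximal domain is obtained by replacing
$u_j$ by the step function
\[
 U_j(x)=\frac1{|P|}\int_P\sum_{k\ge j}2^{kd}|u_k(y)|\,dy,\qquad x\in P\in\cQ_j .
\]

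\begin{theorem}\label{targets}
If $Y=A^s_{p,q}$ with $s\ne0$, or if $Y=B^0_{p,\infty}$, then
\[
 \Dom^d(Y)=\{\,u\in\cS'\mid\ \|(U_j)\|_Y<\infty\,\}.
\]
Moreover, $\Dom^d(\bmo)=\Dom^d(B^0_{\infty,\infty})=F^d_{\infty,1}$.
\end{theorem}

For the targets of smoothness $0$ not covered by these two theorems, the condition on
$(U_j)$ remains sufficient, but no explicit description of $\Dom^d(Y)$ is obtained here.
The next result, however, has no exceptions. It involves
$\sigma_p=\max(0,\frac np-n)$ and the following version of Ching's symbol:
\[
 a_\theta(x,\eta)=\sum_{j\ge0}e^{-\im2^j\theta\cdot x}\Phi_j(\eta)\in S^0_{1,1},
 \qquad\theta=(\tfrac78,0,\dots,0).
\]

\begin{theorem}\label{pairs}
Let $A^s_{p,q}$ and $Y$ be any two Besov or Triebel--Lizorkin spaces. The following
are equivalent.
\begin{itemize}
\item[(a)] Every $a(x,D)$ with $a\in S^d_{1,1}$ maps $A^{s+d}_{p,q}$ into $Y$.
\item[(b)] The single operator $a_\theta(x,D)$ maps $A^s_{p,q}$ into $Y$.
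\item[(c)] One of these four cases occurs:
\begin{itemize}
\item[(1)] $s>\sigma_p$, $A=B$ and $B^s_{p,q}\subset Y$;
\item[(2)] $s>\sigma_p$, $A=F$ and $F^s_{p,r}\subset Y$ for some $r\ge q$ with
$r>\frac n{n+s}$;
\item[(3)] $s=0$, $q\le1\le p\le\infty$ and $L_p\subset Y$;
\item[(4)] $s=\frac np-n$, $p<1$ and $B^{n/r-n}_{r,\infty}\subset Y$, where $r=p$ if $A=F$,
and $r=\max(p,q)$ if $A=B$; in the latter case $q\le1$ is required.
\end{itemize}
\end{itemize}
The maps are then continuous.
\end{theorem}

Sufficiency of (1)--(3) comes from \cite{J04,J13,Park}. When source and target have
the same parameters, Park proved the necessity of the conditions on $s$, except for
$F^s_{\infty,q}$ with $q\le1$, which was left open in \cite[Rem.~2.3]{Park}.
Theorem~\ref{pairs} settles that case: the class maps $F^{s+d}_{\infty,q}$ into
$F^s_{\infty,q}$ only if $s>\sigma_q$.

Two structural facts accompany the theorems. The first describes all values that the
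class can take at a given $u$. It is therefore a criterion for $u\in\Dom^d(Y)$, whatever
$Y$ is. The second explains (b).

\begin{proposition}[orbits]\label{orbit}
Let $u\in\Lambda^d$. A distribution $v$ equals $a(x,D)u$ for some $a\in S^d_{1,1}$ if and
only if $v=\sum_{k\ge0}v_k$ for smooth functions satisfying
\begin{equation}\label{orb}
 |D^\beta v_k(x)|\le C_\beta2^{k(d+|\beta|)}\sup_y\,\omega(2^k|x-y|)|u_k(y)|
 \quad\text{for all }\beta,k,x,
\end{equation}
with one non-increasing $\omega\ge0$ on $[0,\infty[$ such that $\omega(t)=O(t^{-N})$ for
all $N$.
\end{proposition}

\begin{proposition}[factorisation]\label{factor}
To each $a\in S^d_{1,1}$ there is a $b\in S^d_{1,1}$ satisfying \eqref{tdc} such that
$b(x,D)$ maps $\Lambda^d$ into $\Lambda^0$, maps $\Lambda^d\cap A^{s+d}_{p,q}$ into
$A^s_{p,q}$ for all parameters, and
\[
 a(x,D)u=a_\theta(x,D)\,b(x,D)u\qquad\text{for all }u\in\Lambda^d.
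\]
For $q\le1\le p<\infty$, the operator $a_\theta(x,D)$ maps $B^0_{p,q}$ onto $L_p$.
\end{proposition}

In particular the target $L_p$, $p<\infty$, in \eqref{old} cannot be replaced by any
proper subset.

\section{On the proofs}

Put $\tilde\Phi_k=\Phi_{k-1}+\Phi_k+\Phi_{k+1}$ (with $\Phi_{-1}=0$) and
$R_{k,N}(x)=2^{kn}(1+2^k|x|)^{-N}$, and write $\check\Psi=\mathcal F^{-1}\Psi$.
On the corona $\frac342^k\le|\xi|\le2^k$ one has $\Phi_k=1$, and the other $\Phi_j$
vanish there. Fix $\rho\in\cS$ with $\rho(0)=1$ and spectrum in $\frac34<|\xi|<1$.
For each $u\in\cS'$ there is an $N_0$ such that
\begin{equation}\label{temp}
 |u_k(x)|\le u^*_{k,N}(x)\le C2^{kN_0}(1+|x|)^{N_0}\quad\text{for }N\ge N_0.
\end{equation}
From $u_k=\tilde\Phi_k(D)u_k$, and from the definition of $f^*_{k,N}$, one gets
\begin{equation}\label{conv}
 u^*_{k,N}\lesssim R_{k,N}*|u_k|,\qquad R_{k,N+n+1}*|f_k|\lesssim f^*_{k,N}.
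\end{equation}
The Banach--Steinhaus and closed graph theorems are used for complete metrisable
vector spaces. Since $u^{(\nu)}\to u$ in $\cS'$ gives $u^{(\nu)}_k\to u_k$ pointwise,
the quantities $\|u\|_Y$, $\sup G_Nu$ and $\|(U_j)\|_Y$ are lower semicontinuous along
such sequences. This is referred to as the Fatou property.

\subsection*{Four lemmas}
The first lemma is a form of Johnsen's pointwise estimate \cite{J11}.

\begin{lemma}\label{upper}
Let $a\in S^d_{1,1}$, $u\in\cS'$ and $v_k=\OP(a\Phi_k)u$. For all $\beta$, $N$, $M$ and $j>k$,
\begin{gather}
 |D^\beta v_k|\lesssim2^{k(d+|\beta|)}R_{k,N+n+1}*|u_k|
 \lesssim2^{k(d+|\beta|)}u^*_{k,N},\label{pe1}\\
 |\Psi_k(D)v_k|\lesssim2^{kd}u^*_{k,N},\qquad
 |\Phi_j(D)v_k|\lesssim2^{-(j-k)M}2^{kd}u^*_{k,N}.\label{pe2}
\end{gather}
The constants are continuous seminorms of $a$. The estimates \eqref{pe2} hold for any
functions $v_k$ that obey the outer inequality in \eqref{pe1} for all $\beta$.
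\end{lemma}

\begin{proof}
One has $v_k(x)=\int K_k(x,y)u_k(y)\,dy$ with
$K_k(x,y)=(2\pi)^{-n}\int e^{\im(x-y)\cdot\eta}a(x,\eta)\tilde\Phi_k(\eta)\,d\eta$.
Integration by parts gives
\begin{equation}\label{kernel}
 |D^\beta_xK_k(x,y)|\lesssim2^{k(d+|\beta|)}R_{k,N}(x-y)\quad\text{for all }N,
\end{equation}
whence \eqref{pe1}. For $j\ge1$ and integers $M\ge0$,
\begin{equation}\label{theta}
 \Phi_j(\zeta)=2^{-2jM}\Theta_M(2^{-j}\zeta)|\zeta|^{2M},\qquad\Theta_M\in C_0^\infty.
\end{equation}
Now \eqref{pe2} follows, because
$u^*_{k,N}(y)\le(1+2^j|x-y|)^Nu^*_{k,N}(x)$ for $j\ge k$.
\end{proof}

Say that $a_\nu\to a$ \emph{boundedly} if $(a_\nu)$ is bounded in $S^d_{1,1}$ and
converges to $a$ in $C^\infty(\R^{2n})$.

\begin{lemma}\label{limit}
Let $u\in\Lambda^d$. Then $G_Nu\in\Lloc$ for large $N$. For each $a\in S^d_{1,1}$ the
limit \eqref{vfm} exists in $\Lloc$, and
\begin{equation}\label{series}
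 a(x,D)u=\sum_k\OP(a\Phi_k)u,\qquad|a(x,D)u|\le C_N|a|_{M(N)}\,G_Nu .
\end{equation}
If $a_\nu\to a$ boundedly, then $a_\nu(x,D)u\to a(x,D)u$ in $\Lloc$.
If $a$ vanishes for large $|\eta|$, then \eqref{vfm} gives the usual value
$\OP(a)u$ for every $u\in\cS'$.
\end{lemma}

\begin{proof}
Take $N>N_0+n+|d|$. Let $B\subset B'$ be concentric balls with radii differing by $1$.
By \eqref{temp} and \eqref{conv},
\[
 \int_Bu^*_{k,N}\lesssim\int_{B'}|u_k|+2^{k(N_0+n-N)},
\]
so $G_Nu\in\Lloc$. Let $\Sigma(a)$ be the series in \eqref{series}. If $a_\nu\to a$
boundedly, each term of $\Sigma(a_\nu)$ converges pointwise, under the majorant
$C2^{kd}u^*_{k,N}$. Hence $\Sigma(a_\nu)\to\Sigma(a)$ in $\Lloc$. The symbols in
\eqref{vfm} converge boundedly to $a$, and for them $\Sigma$ is a finite sum giving the
usual action on $u$. This proves the claims for $u\in\Lambda^d$. In the last claim only
finitely many $k$ occur, so \eqref{temp} provides the majorant.
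\end{proof}

The third lemma is standard.

\begin{lemma}\label{max}
Let $Y=A^s_{p,q}$ and $\varepsilon>0$, and let $N$ be large. Suppose that each $f_k$ has
spectrum in $|\xi|\le2^{k+1}$, or that each $f_k$ is constant on the cubes of $\cQ_k$.
Then $g_j=\sum_k2^{-\varepsilon|j-k|+(k-j)s}f^*_{k,N}$ satisfies
$\|(g_j)\|_Y\lesssim\|(f_j)\|_Y$.
\end{lemma}

\begin{proof}
The estimate $\|(f^*_{j,N})\|_Y\lesssim\|(f_j)\|_Y$ is Peetre's maximal inequality. See
\cite[1.4.1, 1.6.2]{T83}, and \cite[Lem.~3.2]{Park} for $F^s_{\infty,q}$; for step
functions see \cite[Lem.~2.3, 5.1]{FJ}. What remains is a convolution of
$(2^{ks}f^*_{k,N})_k$ with a geometric sequence, which is bounded on $\ell_q$. For
$F^s_{\infty,q}$ and $P\in\cQ_\mu$, the terms with $k<\mu$ are controlled by
$2^{ks}\sup f^*_{k,N}\lesssim\|(f_j)\|_Y$. This holds because $f^*_{k,N}$ varies by at most
a bounded factor on each cube of $\cQ_k$.
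\end{proof}

The converse estimates all come from one observation: a symbol of type $1,1$ can sample
$u_k$ at a freely chosen point for each cube in $\cQ_k$. For $Q\in\cQ_k$, let $x_Q$ be
its lower corner and $Q^*=x_Q+2^{-k}[-1,1]^n$. Let $\phi_Q=\phi(2^k(\cdot-x_Q))$, where
$0\le\phi\in C_0^\infty$ is supported in $[-1,1]^n$ and
$\sum_{z\in\Z^n}\phi(\cdot-z)=1$.

\begin{lemma}\label{sample}
For $k\ge0$ and $Q\in\cQ_k$, let a point $y_Q$ and a smooth $c_Q$ supported in $Q^*$ be
given. Put $t_Q=1+2^k|y_Q-x_Q|$, and assume that
\[
 [c]_M:=\sup_{k,\ Q\in\cQ_k,\ |\beta|\le M}t_Q^M2^{-k|\beta|}\|D^\beta c_Q\|_\infty<\infty
 \quad\text{for all }M.
\]
Then the symbol
\[
 a(x,\eta)=\sum_{k\ge0}2^{kd}\sum_{Q\in\cQ_k}c_Q(x)e^{\im(y_Q-x)\cdot\eta}\Phi_k(\eta)
\]
is in $S^d_{1,1}$ with $|a|_M\le C_M[c]_M$, and
\begin{equation}\label{sampled}
 a(x,D)u=\sum_k2^{kd}\sum_{Q\in\cQ_k}u_k(y_Q)c_Q .
\end{equation}
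This holds for $u\in\Lambda^d$, and for all $u\in\cS'$ if only finitely many $k$ occur.
\end{lemma}

\begin{proof}
On the support of a term, $|y_Q-x|\lesssim2^{-k}t_Q$ and $1+|\eta|\sim2^k$. So a derivative
in $\eta$ costs a factor $2^{-k}t_Q$, and one in $x$ costs $2^k$. As the supports have
bounded overlap, the estimate of $|a|_M$ follows. Clearly
$\OP(e^{\im(y_Q-x)\cdot\eta}\Phi_k(\eta))u$ is the constant $u_k(y_Q)$. This gives
\eqref{sampled} for the partial sums over $k\le L$, and these converge boundedly to $a$.
\end{proof}

Given $u\in\cS'$ and an integer $l\ge0$, let $y_Q$ maximise $|u_k|$ on the ball
$|y-x_Q|\le(2^l+\sqrt n)2^{-k}$. Take $c_Q=\epsilon_Q\phi_Q$, where $|\epsilon_Q|=1$ and
$\epsilon_Qu_k(y_Q)\ge0$. The resulting symbol $a^{(l)}$ has
$|a^{(l)}|_M\le C_M2^{lM}$, and the $k$th term in \eqref{sampled} is
\begin{equation}\label{hk}
 h^{(l)}_k(x)=2^{kd}\sum_{Q\in\cQ_k}|u_k(y_Q)|\phi_Q(x)
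 \ge2^{kd}\sup_{|x-y|\le2^{l-k}}|u_k(y)|.
\end{equation}
Write $h_k=h_k^{(0)}$. These functions obey the outer inequality in \eqref{pe1}, hence also
\eqref{pe2}. Let $a_L$ be the part of $a^{(0)}$ with $k\le L$. The $a_L$ form a bounded set
in $S^d_{1,1}$, and $a_L(x,D)u=\sum_{k\le L}h_k$.

\subsection*{Proof of Theorem~\ref{main}}
(i) Lemma~\ref{limit} gives $\Lambda^d\subset\Dom^d(\cD')$. Conversely, let
$u\in\Dom^d(\cD')$ and $0\le\varphi\in C_0^\infty$. By \eqref{vfm}, the functional
$a\mapsto\langle a(x,D)u,\varphi\rangle$ is a pointwise limit of continuous functionals on
$S^d_{1,1}$, so it is continuous. It is therefore bounded on $\{a_L\}$, and \eqref{hk}
yields $\sum_k2^{kd}\int|u_k|\varphi\,dx<\infty$.

(ii) Sufficiency follows from \eqref{series}. For necessity, recall that completeness of
$X$ gives a $K>1$ such that $\|f_l\|_X\lesssim K^{-l}$ implies $\sum|f_l|\in X$. In
particular, sequences that converge in $X$ have a.e.\ convergent subsequences.
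Let $u\in\Dom^d(X)$; then $u\in\Lambda^d$ by (i). The map $a\mapsto a(x,D)u$ is continuous
into $\Lloc$, so as a map into $X$ it has a closed graph. Thus
$\|a(x,D)u\|_X\le C|a|_M$ for some $M$, and $\|a^{(l)}(x,D)u\|_X\lesssim2^{lM}$.
By \eqref{hk},
\[
 G_Nu\le2^N\sum_{l\ge0}2^{-lN}\sum_kh_k^{(l)}
 =2^N\sum_{l\ge0}2^{-lN}a^{(l)}(x,D)u .
\]
The right-hand side is in $X$ when $2^{N-M}\ge K$.

(iii) For $p<\infty$ and large $N$, Lemma~\ref{max} gives
$\|G_Nu\|_p\sim\|u\|_{F^d_{p,1}}$. For $p\ge1$ one has $F^d_{p,1}\subset\Lambda^d$.

(iv) The formula for $\Dom^d(L_\infty)$ is a case of (ii), and
$G_0u=\sum2^{kd}\|u_k\|_\infty$. The norm $\sup G_Nu$ dominates that of
$B^d_{\infty,\infty}$, so $Z_N$ is complete by the Fatou property.
Let $0\le N<N'$ and $z\in\Rn$, $|z|\ge1$, and consider
\[
 u(x)=\sum_{k=1}^L2^{-kd}\rho(2^kx-z),\qquad L=\lceil|z|^{N'}\rceil .
\]
Then $G_Nu(0)\ge L(1+|z|)^{-N}$, while
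$G_{N'}u(x)\lesssim\sum_{k=1}^L(1+|2^kx-z|)^{-N'}$. In the last sum, the $k$ with
$2^k|x|\le|z|/2$ contribute $O(L|z|^{-N'})=O(1)$. Those with $2^k|x|\ge2|z|$ are dominated
by a geometric series, and at most two other $k$ remain. Letting $|z|\to\infty$, one
sees that the two norms are inequivalent. So $Z_N\ne Z_{N'}$ by the open mapping theorem.

Finally, let a quasi-Banach space $Z\hookrightarrow\cS'$ be contained in $\bigcup Z_N$.
It is covered by the closed sets $\{\,u\in Z\mid\sup G_Nu\le N\,\}$, $N=1,2,\dots$.
Baire's theorem gives $Z\subset Z_N$ for some $N$, and $Z_{N+1}$ is strictly larger. \qed

\subsection*{Proof of Proposition~\ref{orbit}}
Given $a$, take $v_k=\OP(a\Phi_k)u$. By \eqref{kernel},
\[
 |D_x^\beta K_k(x,y)|\le2^{k(d+|\beta|)}R_{k,n+1}(x-y)\,\omega_\beta(2^k|x-y|)
\]
with non-increasing, rapidly decreasing $\omega_\beta$. Enumerate these as
$\omega_1,\omega_2,\dots$ and choose $\varepsilon_i>0$ with
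$\varepsilon_i\omega_i(t)\le2^{-i}(1+t)^{-i}$. Then \eqref{orb} holds with
$\omega=\sum\varepsilon_i\omega_i$.

Conversely, assume \eqref{orb} and put $\omega'(t)=\omega(\max(0,t-\sqrt n))$. For $x\in Q^*$
the supremum in \eqref{orb} is at most
$m_Q=\sup_y\omega'(2^k|x_Q-y|)|u_k(y)|$, which is finite. If $m_Q=0$, then $v_k=0$ on
$Q^*$; take $c_Q=0$ and $y_Q=x_Q$. Otherwise let $y_Q$ realise at least half of $m_Q$, and
put $c_Q=2^{-kd}\phi_Qv_k/u_k(y_Q)$. Then
$\|D^\beta c_Q\|_\infty\lesssim2^{k|\beta|}\omega'(t_Q-1)$. So Lemma~\ref{sample} applies,
and \eqref{sampled} equals $\sum v_k$. \qed

\subsection*{Proof of Theorem~\ref{targets}}
Suppose that $\|(U_j)\|_Y<\infty$; here $s$ is arbitrary. Then $U_0$ is bounded. So
$u\in\Lambda^d$, and by \eqref{pe1} the series $\sum v_k$ in \eqref{series} converges in
$\cS'$. Put $N'=N+n+1$. Since $R_{j,N'}*R_{k,N'}\lesssim R_{j,N'}$ for $k\ge j$,
\eqref{pe1} gives
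\[
 \Bigl|\Phi_j(D)\sum_{k\ge j}v_k\Bigr|\lesssim R_{j,N'}*\sum_{k\ge j}2^{kd}|u_k|
 \lesssim R_{j,N'}*U_j\lesssim U^*_{j,N}.
\]
Likewise $2^{kd}u^*_{k,N'}\lesssim U^*_{k,N}$ by \eqref{conv}. Using \eqref{pe2} for $k<j$,
one obtains
\[
 |\Phi_j(D)a(x,D)u|\lesssim\sum_{k\le j}2^{-(j-k)M}U^*_{k,N}.
\]
With $M>|s|$, Lemma~\ref{max} shows that $a(x,D)u\in Y$.

Conversely, let $u\in\Dom^d(Y)$. As before, the closed graph theorem shows that
$a\mapsto a(x,D)u$ is continuous into $Y$. The symbol $(1+|\eta|^2)^{d/2}$ gives
$u\in A^{s+d}_{p,q}$. Fix $L$ and put
\[
 w_j=\sum_{j\le k\le L}h_k,\qquad w=w_0=a_L(x,D)u .
\]
Then $\|w\|_Y\le C$, independently of $L$. Choose $0\le\kappa\in\cS$ with $\kappa\ge1$ on
$[-1,1]^n$ and spectrum in $|\xi|<\frac18$, and put $\kappa_j=2^{jn}\kappa(2^j\cdot)$.
Let $U_j^L$ be defined as $U_j$, with the sum restricted to $k\le L$. By \eqref{hk},
\begin{equation}\label{pos}
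 U_j^L\le\kappa_j*w_j\le\kappa_j*w .
\end{equation}
By monotone convergence it suffices to bound $\|(U^L_j)\|_Y$ uniformly in $L$. Write
$W_i=\Phi_i(D)w$.

For $s<0$, note that
$\kappa_j*w=\sum_{i\le j}\kappa_j*W_i\lesssim\sum_{i\le j}W^*_{i,N}$.
Lemma~\ref{max} applies with $\varepsilon=|s|$.

For $s>0$, put $V_j=\Psi_j(D)w_j$, which vanishes for $j>L$. Since $w_i=h_i+w_{i+1}$ and
$\Psi_{i+1}=\Psi_i+\Phi_{i+1}$, one has for $i\le L$
\[
 V_i-V_{i+1}=\Psi_i(D)h_i-W_{i+1}+\sum_{k\le i}\Phi_{i+1}(D)h_k .
\]
Summing over $j\le i\le L$ and using \eqref{pe2} gives
\[
 |V_j|\lesssim\sum_{i>j}|W_i|+\sum_{k\ge0}2^{-M\max(0,j-k)}2^{kd}u^*_{k,N}.
\]
With $M\ge2s$ and $\varepsilon=s$, Lemma~\ref{max} yields
$\|(V_j)\|_Y\lesssim\|w\|_Y+\|u\|_{A^{s+d}_{p,q}}$. Moreover
$\kappa_j*w_j=\kappa_j*V_j\lesssim V^*_{j,N}$, so \eqref{pos} and the same lemma finish
this case.

For $Y=B^0_{p,\infty}$, modify the data defining $a_L$: multiply $c_Q$ by
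$e^{\im2^j\theta\cdot x}$ for $k\ge j$, and replace it by $0$ for $k<j$. The new symbols are
bounded in $S^d_{1,1}$, uniformly in $j$ and $L$, and they send $u$ to
$e^{\im2^j\theta\cdot x}w_j$. So $f_j=\Phi_j(D)(e^{\im2^j\theta\cdot x}w_j)$ has
$\|f_j\|_p\le C$. As $\Phi_j=1$ on the ball $|\xi-2^j\theta|\le2^j/8$,
\[
 \kappa_j*w_j=\kappa_j*(e^{-\im2^j\theta\cdot x}f_j)\lesssim f^*_{j,N}.
\]
Hence $\|U^L_j\|_p\le C$, as required.

For $p=\infty$ the condition $\sup_j\|U_j\|_\infty<\infty$ is the definition of
$F^d_{\infty,1}$. Since $\bmo\subset B^0_{\infty,\infty}$, it only remains to recall that
the class maps $F^d_{\infty,1}$ into $\bmo$, by \cite[Thm.~2.4]{Park}. (Park defines the
operators by \eqref{vfm} with one fixed $\psi$, which makes no difference on
$\Lambda^d$.) \qed

\subsection*{Proof of Proposition~\ref{factor}}
Let the functions $f_j$ have spectra in $|\xi|\le\frac322^j$ and bounds as in
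\eqref{temp}. Put
\[
 T(f_j)=\sum_{j\ge0}e^{\im2^{j+4}\theta\cdot x}f_j .
\]
The $j$th term has spectrum in the corona $\frac342^{j+4}<|\xi|<2^{j+4}$. So the series
converges in $\cS'$, and that term equals $\Phi_{j+4}(D)T(f_j)$. Consequently
\begin{equation}\label{lift}
 \|T(f_j)\|_{A^s_{p,q}}\lesssim\|(f_j)\|_{A^s_{p,q}},\qquad
 a_\theta(x,D)T(f_j)=\sum_jf_j .
\end{equation}
The identity holds when $\sum|f_j|\in\Lloc$, for then $T(f_j)\in\Lambda^0$, and
Lemma~\ref{limit} applies to the partial sums of $a_\theta$.

Let $\chi_{k,k}=\Psi_k$ and $\chi_{j,k}=\Phi_j$ for $j>k$, so that
$\sum_{j\ge k}\chi_{j,k}=1$. Set
\[
 \sigma_{j,k}(x,\eta)=\Phi_k(\eta)\,\chi_{j,k}(D_x+\eta)a(x,\eta)
 =\Phi_k(\eta)\int\check\chi_{j,k}(z)e^{-\im z\cdot\eta}a(x-z,\eta)\,dz .
\]
Then $\OP(\sigma_{j,k})u=\chi_{j,k}(D)v_k$, with $v_k$ as in Lemma~\ref{upper}. For every $M$,
\[
 |D^\alpha_\eta D^\beta_x\sigma_{j,k}|\lesssim2^{-2(j-k)M}2^{k(d-|\alpha|+|\beta|)}.
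\]
For $M=0$ this is read off from the integral. For $j>k$ and general $M$ one first uses
\eqref{theta} and the fact that $|D_x+\eta|^{2M}a\in S^{d+2M}_{1,1}$. It follows that the
partial sums over $k\le j\le L$ of
\[
 a=\sum_{k\le j}\sigma_{j,k}\qquad\text{and}\qquad
 b:=\sum_{k\le j}e^{\im2^{j+4}\theta\cdot x}\sigma_{j,k}
\]
converge boundedly; in particular $b\in S^d_{1,1}$. On the support of the partial Fourier
transform of the term $(j,k)$ of $b$, one has $|\xi+\eta|\ge12\cdot2^j\ge8|\eta|$. So $b$
satisfies \eqref{tdc}.

For $u\in\Lambda^d$, put $f_j=\sum_{k\le j}\chi_{j,k}(D)v_k$. By \eqref{pe2},
\[
 |f_j|\lesssim\sum_{k\le j}2^{-(j-k)M}2^{kd}u^*_{k,N}.
\]
Thus $\sum|f_j|\lesssim G_Nu\in\Lloc$, and
$\|(f_j)\|_{A^s_{p,q}}\lesssim\|u\|_{A^{s+d}_{p,q}}$ by Lemma~\ref{max}.
Lemma~\ref{limit} gives $b(x,D)u=T(f_j)$ and $a(x,D)u=\sum f_j$. The claims on $b$ now
follow from \eqref{lift}.

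For $q\le1\le p<\infty$, the operator $a_\theta(x,D)$ maps $B^0_{p,q}\subset F^0_{p,1}$ into
$L_p$. Given $f\in L_p$, choose $j_0<j_1<\dots$ with $\|f-\Psi_{j_i}(D)f\|_p\le2^{-i}$. Let
$f_{j_0}=\Psi_{j_0}(D)f$ and $f_{j_i}=(\Psi_{j_i}-\Psi_{j_{i-1}})(D)f$, and let the other
$f_j$ be $0$. By \eqref{lift}, $T(f_j)$ is a preimage of $f$ in $B^0_{p,q}$. \qed

\subsection*{Proof of Theorem~\ref{pairs}}
Continuity is automatic, by \eqref{vfm} and the Banach--Steinhaus and closed graph
theorems. Write $Y=\tilde A^{\,t}_{p_1,q_1}$. The usual embeddings between the spaces are
used freely; cf.\ \cite{ST,T83,T20}.

\medskip\noindent
\emph{(c) implies (a).}
For $s>\sigma_p$ the class maps $B^{s+d}_{p,q}$ into $B^s_{p,q}$, and it maps $F^{s+d}_{p,r}$
into $F^s_{p,r}$ if $r>\frac n{n+s}$. This is \cite[Thm.~5.4]{J13}, together with
\cite[Cor.~2.2]{Park} for $F^s_{\infty,r}$. It covers (1) and (2).

Case (3) follows from Theorem~\ref{main}, except when $A=F$ and $p=\infty$. There
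Theorem~\ref{targets} applies, once it is shown that $L_\infty\subset Y$ implies
$\bmo\subset Y$. Constants and exponentials force $p_1=\infty$ and $t\le0$. If $t<0$ or
$q_1=\infty$, then $\bmo\subset B^0_{\infty,\infty}\subset Y$. Let $t=0$ and $q_1<\infty$.
The function $\operatorname{sign}x_1$ rules out $\tilde A=B$. The Riesz product
\[
 f=\prod_{l=1}^L\bigl(1+\im L^{-1/2}\cos(2^{4l}\theta\cdot x)\bigr)
\]
has $|f|\le\sqrt e$ and $|\Phi_{4l}(D)f|\ge L^{-1/2}|\cos(2^{4l}\theta\cdot x)|$ for
$1\le l\le L$. So $\|f\|_Y\gtrsim L^{1/q_1-1/2}$, which forces $q_1\ge2$ and $\bmo\subset Y$.

In case (4) with $A=B$, one has $B^{s+d}_{p,q}\subset F^{n/r-n+d}_{r,r}$. For $r=1$ the latter
space is mapped into $L_1\subset B^0_{1,\infty}$. So for both $A=B$ and $A=F$ it is enough
to prove that
\begin{equation}\label{crit}
 F^{s+d}_{p,\infty}\subset\Dom^d(B^s_{p,\infty})\qquad\text{for }0<p<1,\ s=\tfrac np-n .
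\end{equation}
Let $u\in F^{s+d}_{p,\infty}$. Then $g=\sup_k2^{k(s+d)}u^*_{k,N}$ is in $L_p$ for large $N$.
For $P\in\cQ_j$, put $m_P=\|g\|_{L_p(P)}$. If $x\in P$ and $k\ge j$, then
$2^{k(s+d)}|u_k(x)|\lesssim g$ throughout the cube of $\cQ_k$ containing $x$. Hence
$2^{k(s+d)}|u_k(x)|\lesssim2^{kn/p}m_P$, and
\[
 \sum_{k\ge j}2^{kd}|u_k(x)|\lesssim\sum_{k\in\Z}\min\bigl(2^{-ks}g(x),\,2^{kn}m_P\bigr)
 \lesssim g(x)^pm_P^{1-p}.
\]
Integration gives $U_j\lesssim2^{jn}m_P$ on $P$. Therefore
$2^{jsp}\|U_j\|_p^p\lesssim\sum_Pm_P^p=\|g\|_p^p$, and \eqref{crit} follows from
Theorem~\ref{targets}.

\medskip\noindent
\emph{(a) implies (b).}
By \eqref{vfm}, the operator with symbol $a_\theta(x,\eta)(1+|\eta|^2)^{d/2}$ equals
$a_\theta(x,D)(1-\Delta)^{d/2}$, domains included. The last factor maps $A^{s+d}_{p,q}$
onto $A^s_{p,q}$.

\medskip\noindent
\emph{(b) implies (c).}
By \eqref{lift} and continuity, all finite sequences of the kind considered there satisfy
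\begin{equation}\label{test}
 \Bigl\|\sum_jf_j\Bigr\|_Y\lesssim\|(f_j)\|_{A^s_{p,q}} .
\end{equation}
Take $f_j=\check\Psi$, or $f_j=\check\Psi_j$, for $j$ in a finite set $J$. Pairing with
$\rho$ shows that the left-hand side is $\gtrsim\#J$ in both cases. Singletons $J$ give
$s\ge0$ and $s\ge\frac np-n$. If $s=\sigma_p$, then large sets $J$ give $q\le1$, unless
$A=F$ and $p<1$.

So $(A,s,p,q)$ is as in one of the cases (1)--(4), and it remains to prove the inclusion
in $Y$ stated there. The implication (c)$\Rightarrow$(a), used with a suitable target, and
Theorem~\ref{main}(i) show that $A^{s+d}_{p,q}\subset\Lambda^d$. Hence (a) holds by
Proposition~\ref{factor}. Applied to $(1-\Delta)^{d/2}$, it gives $A^s_{p,q}\subset Y$. This
settles (1), and also (2) when $q>\frac n{n+s}$.

In case (3), use \eqref{test} with the single term $f_j=\Psi_j(D)f$, $f\in L_p$. The Fatou
property gives $f\in Y$.

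In case (4), the single terms $f_j=\check\Psi_j$ and the Fatou property give $\delta\in Y$.
Next choose $L$ points $z_l$ far apart, and take either
$f_1=\sum_l\check\Psi_1(\cdot-z_l)$ alone or, if $A=B$, $f_j=\check\Psi_j(\cdot-z_j)$ for
$1\le j\le L$. The right-hand side of \eqref{test} is $O(L^{1/p})$, respectively
$O(L^{1/q})$. In both cases $\Phi_0(D)\sum f_j=\sum_l\check\Psi(\cdot-z_l)$, so the
left-hand side is $\gtrsim L^{1/p_1}$. Thus $p_1\ge r$. Now $\delta\in Y$ means that
$t<\frac n{p_1}-n$, or $Y=B^{n/p_1-n}_{p_1,\infty}$, or $Y=F^{-n}_{\infty,q_1}$. In the
first two cases $B^{n/r-n}_{r,\infty}\subset Y$ by the Sobolev embedding. In the third, embed
first into $B^{n/\lambda-n}_{\lambda,\infty}$ with $\max(r,q_1)\le\lambda<\infty$. For $f$ in
that space, $P\in\cQ_\mu$ and $j\ge\mu$, H\"older's inequality gives the summable bound
\[
 \frac1{|P|}\int_P2^{-jnq_1}|\Phi_j(D)f|^{q_1}\,dx\lesssim2^{(\mu-j)nq_1/\lambda}.
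\]

There remains case (2) with $q\le r_0:=\frac n{n+s}$. Note that $r_0<p$, since
$s>\sigma_p$. The inclusion $F^s_{p,q}\subset Y$ implies that $Y=F^s_{p,q_1}$ or
$F^s_{p,p}\subset Y$. Indeed, it requires $p_1\ge p$ and $t-\frac n{p_1}\le s-\frac np$. If
equality holds in the latter and $\tilde A=B$, it also requires $q_1\ge p$, as is seen from
sums of widely separated terms $2^{j(n/p-s)}\rho(2^j(x-z_j))$. The Sobolev embeddings then
give the alternative. Hence (2) holds, with $r=q_1$ or $r=p$, unless
$Y\subset F^s_{p,r_0}$.

Suppose, then, that $F^{s+d}_{p,q}\subset\Dom^d(F^s_{p,r_0})$. Theorem~\ref{targets}, Baire's
theorem and the Fatou property give
$\|(U_j)\|_{F^s_{p,r_0}}\lesssim\|u\|_{F^{s+d}_{p,q}}$. As $r_0<p\le\infty$, this implies
\begin{equation}\label{false}
 \int_{[0,1]^n}\sum_j2^{jsr_0}U_j^{r_0}\,dx\lesssim\|u\|_{F^{s+d}_{p,q}}^{r_0}.
\end{equation}
To disprove \eqref{false}, let $m$ be large and $L=2^{mn}$. Divide $[0,1[^n$ into $L$ cubes of
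side $2^{-m}$, and let $\cC_1$ consist of the one at the lower corner. Treat each of the
other $L-1$ cubes in the same way to get $\cC_2$, and continue up to $\cC_L$. The selected
cubes are pairwise disjoint, and $\cC_l\subset\cQ_{lm}$ has
$(L-1)^{l-1}\ge L^{l-1}/e$ members. Their corners $x_Q$ are distinct points of
$2^{-(l-1)m}\Z^n$. Put
\[
 u(x)=\sum_{l=1}^L2^{-lm(s+d)}\sum_{Q\in\cC_l}\rho(2^{lm}(x-x_Q)).
\]
The $l$th term is $u_{lm}$, and the other $u_k$ vanish. Let
$g_{lm}=2^{-lms}\sum_{Q\in\cC_l}1_Q$, and let the other $g_k$ be $0$. Then
$2^{kd}|u_k|\lesssim g^*_{k,N}$, and $\sum_k(2^{ks}g_k)^q\le1_{[0,1]^n}$ by disjointness.
So $\|u\|_{F^{s+d}_{p,q}}\lesssim1$ uniformly in $m$, by Lemma~\ref{max}.

On a cube $Q\in\cC_l$, the terms $\rho(2^{lm}(x-x_{Q'}))$ with $Q'\in\cC_l$, $Q'\ne Q$, add
up to $O(2^{-m})$. Hence $\int_Q2^{lmd}|u_{lm}|\,dx\gtrsim2^{-lm(s+n)}$ for large $m$. For
$(l-1)m\le j<lm$, the members of $\cC_l$ lie in distinct cubes of $\cQ_j$, and on these
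$2^{js}U_j\gtrsim2^{(j-lm)(s+n)}$. Since $(s+n)r_0=n$,
\[
 \int_{[0,1]^n}2^{jsr_0}U_j^{r_0}\,dx\gtrsim\#\cC_l\cdot2^{-jn}\,2^{(j-lm)n}\ge\frac1{eL}.
\]
There are $mL$ such indices $j$. So the left-hand side of \eqref{false} is $\gtrsim m$, a
contradiction. \qed

\begin{remark}
In contrast with Theorem~\ref{pairs}, no countable set of symbols $a_\nu\in S^d_{1,1}$
suffices in Theorem~\ref{main}(i). The functions
$H_{\nu,k}=2^{-kd}a_\nu(x,2^k\theta)e^{\im2^k\theta\cdot x}$ are bounded in $L_\infty$ for
each $\nu$, hence precompact in $H^{-1}(B)$ for each ball $B$. A diagonal argument gives
$k_1<k_2<\dots$ such that $\sum_i\|H_{\nu,k_{i+1}}-H_{\nu,k_i}\|_{H^{-1}(B)}<\infty$ for all
$\nu$ and $B$. Then $\sum_i(-1)^ii^{-1}H_{\nu,k_i}$ converges in $\cD'$ by Abel summation.
Put
\[
 u=\sum_i(-1)^ii^{-1}2^{-k_id}e^{\im2^{k_i}\theta\cdot x},
\]
which is not in $\Lambda^d$. At $\eta=2^k\theta$, the $m$th symbol in \eqref{vfm} differs
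from $a_\nu$ by $O(2^{kd}2^{k-m})$, and it vanishes for $k>m+m_0$, where $m_0$ depends on
$\psi$. Its action on $u$ therefore differs from a partial sum of the convergent series by
$O(\sum_{k_i\le m+m_0}2^{k_i-m}/i)=o(1)$. So $u$ is in the domain of every $a_\nu(x,D)$.
\end{remark}

\begin{remark}
The borderline $s=0$ was first treated by Bourdaud \cite{Bou}, on $B^0_{p,1}$. Symbols
depending on the function acted upon go back to Meyer's linearisation \cite{Mey}; in
Lemma~\ref{sample} they serve for the classical device of linearising a maximal function.
Modulated series such as $T(f_j)$ underlie the counterexamples in \cite{Chi,Bou,J05}. By
\eqref{lift}, the range of $a_\theta(x,D)$ consists of sums of series with spectra in dyadic
balls, and such series also describe borderline traces. In that setting the exponent
$\max(p,q)$ of case (4) and its optimality were found by Johnsen \cite{J00}, and the onto
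statement in Proposition~\ref{factor} parallels the surjectivity of the trace
$B^{1/p}_{p,q}\to L_p$; see \cite{J00,FJS}. The estimate leading to \eqref{crit} uses
Hedberg's balancing argument \cite{Hed}. The cubes $\cC_l$ are a deterministic, disjoint
variant of the random construction of Christ and Seeger \cite{CS}. For $p<\infty$ and
$q=r_0$, the failure of $F^{s+d}_{p,q}\to F^s_{p,r_0}$ is contained in
\cite[Thm.~2.6]{Park}. The exact domains, the orbit description, the factorisation and the
completeness of the list in Theorem~\ref{pairs} appear to be new.
\end{remark}

\end{document}
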